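\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{rem}[theo]{Remark}
\newcommand{\pf}[1][]{\noindent\textit{Proof#1:}\ }
\newcommand{\fin}{\hfill$\square$\bigskip}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\ord}{\mathrm{ord}}

\begin{document}
\title{On the multiplicities and the boundary of the sets of truncated arcs traced on a hypersurface}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $(X,0)$ be a germ of hypersurface in $\C^n$, $n\geq 3$, and let $\mu_m$ be the multiplicity, at the constant arc, of the Zariski closure of Nash's set of arcs truncated at order $m$. When $X$ is the cone over a smooth hypersurface of degree $d$, we prove that $\mu_m^{1/m}$ tends to $\min(d,\Theta_n)$, where $\Theta_n<n$ is the Mahler measure of $x_1^n+\cdots+x_n^n-nx_1\cdots x_n$. The limit is $\Theta_n$ for every irreducible cone whose base is not uniruled, whatever its degree. At an ordinary point of multiplicity $n$ we compute all the $\mu_m$: they are given by a mirror map. We also show that the rationality theorem of Denef and Loeser fails for the closures of Nash's sets, already for an isolated hypersurface singularity.
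\end{abstract}

\section{Introduction}

Let $(X,0)\subset(\C^n,0)$ be a germ of complex analytic space, and let $\mathcal{A}_{(X,0)}$ be the set of analytic arcs $(\C,0)\to(X,0)$. Reduction modulo $t^{m+1}$ sends $\mathcal{A}_{(X,0)}$ onto a constructible subset of $\C^{nm}$. We denote this subset by $\Pi^m_X$ and its Zariski closure by $\overline{\Pi^m_X}$.

These sets go back to J. Nash [N]. J. Denef and F. Loeser [D-L] proved, for algebraic $X$, that the series $\sum[\Pi_X^m]T^m$ is rational over the localized Grothendieck ring $\mathcal{M}_\C=K_0(\mathcal{V}_\C)[\LL^{-1}]$, and that the classes $[\Pi^m_X]\LL^{-m\dim X}$ converge in its completion $\widehat{\mathcal{M}}_\C$. Their method, elimination of quantifiers, does not apply to Zariski closures. M. Hickel [H] asked for suitable notions of multiplicity and of Hilbert--Samuel function for the space of arcs. With this aim he stratified the varieties $\overline{\Pi^m_X}$ by Nash sequences, in the hope of understanding their geometry.

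We study two questions about these varieties. The first concerns their multiplicity. Put $\mu_0=1$ and
$$\mu_m=\text{the multiplicity of }\overline{\Pi^m_X}\text{ at the constant arc}.$$
The exponential growth rate of $\mu_m$ is a natural multiplicity for the space of arcs. A definition of this kind was proposed by R. Ait El Manssour and G. Pogudin [A-P], who worked it out for a fat point on a line. If $X$ is a cone defined by one equation of degree $d$, B\'ezout's theorem gives $\mu_m\leq d^m$. By a theorem of M. Musta\c{t}\u{a} [Mu], equality holds for all $m$ exactly when $X$ has rational singularities (see also [B-M-S]). We shall see that beyond this case the growth rate ceases to follow $d$, and is bounded by a constant depending only on $n$.

From now on $n\geq3$. Consider the series
$$\Phi(z)=\sum_{k\geq0}\frac{(nk)!}{k!^n}z^{nk},\qquad
T(z)=z\exp\Big(\sum_{k\geq1}\frac{(nk-1)!}{k!^n}z^{nk}\Big),$$
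and put $\Theta_n=1/T(1/n)$. Expanding a logarithm shows that $\Theta_n$ is the Mahler measure of $x_1^n+\cdots+x_n^n-nx_1\cdots x_n$. For $n=3$ this polynomial has three linear factors, and C. Smyth's formula [Sm] gives
$$\Theta_3=\exp\big(3L'(\chi_{-3},-1)\big)=2.6358\ldots$$

\begin{theo}\label{A}
Let $X\subset\C^n$ be the cone over an irreducible hypersurface $Y\subset\PP^{n-1}$ of degree $d$.
\begin{itemize}
\item[1)] One has $\limsup\mu_m^{1/m}\leq\Theta_n$.
\item[2)] If $Y$ is not uniruled, then $\lim\mu_m^{1/m}=\Theta_n$.
\item[3)] One has $n-1\leq\Theta_n<n$. If $Y$ is smooth, then $\lim\mu_m^{1/m}=\min(d,\Theta_n)$.
\end{itemize}
\end{theo}

Thus the cones over all irreducible plane curves of positive geometric genus have the same growth rate $2.6358\ldots$ For smooth $Y$ the change of behaviour occurs at $d=n$, where the singularity stops being rational. There we obtain an exact formula, and homogeneity is not needed.

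\begin{theo}\label{B}
Let $(X,0)\subset(\C^n,0)$ be a germ of analytic hypersurface of multiplicity $n$ whose projectivized tangent cone is smooth. Then
$$\sum_{m\geq0}\mu_m\,T(z)^m=\frac{1}{(1-nz)\,\Phi(z)}.$$
One has $\mu_m\geq\Theta_n^m$ and $\lim\mu_m^{1/m}=\Theta_n$. The series $\sum\mu_mT^m$ is not rational.
\end{theo}

For $x^3+y^3+z^3=0$, the numbers $\mu_1,\mu_2,\ldots$ are $3,9,21,57,153,387,1032,\ldots$

The series $T(z)$ is, up to normalization, the mirror map of $\PP^{n-1}$ relative to a smooth anticanonical divisor. Its relation with rational curves tangent to that divisor is known: see T. Gr\"afnitz, H. Ruddat and E. Zaslow [G-R-Z], and F. You [Y]. Our proof recovers this relation on the way; the new point is that it governs Nash's sets. Arcs on log Calabi--Yau varieties are also used by N. Budur [Bu] to construct mirror algebras. We do not use the results of these three papers. We do borrow from A. Gathmann [Ga] the method of raising an order of contact one step at a time, and our local computation is of the kind made by L. Caporaso and J. Harris [C-H].

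The second question is whether the theorems of Denef and Loeser remain true for the closures. They do not.

\begin{theo}\label{C}
Let $(X,0)\subset(\C^5,0)$ be the isolated singularity
$$v_1^2(x_1^3+x_2^3+x_3^3)+v_2^2x_1x_2x_3+v_1^6+v_2^6+x_1^6+x_2^6+x_3^6=0.$$
No finitely generated subring of $\mathcal{M}_\C$ contains all the classes $[\overline{\Pi^m_X}]$. In particular $\sum[\overline{\Pi^m_X}]T^m$ is not a quotient $P/Q$ with $P,Q\in\mathcal{M}_\C[T]$ and $Q(0)=1$. Moreover the sequence $[\overline{\Pi^m_X}]\LL^{-4m}$ has no limit in $\widehat{\mathcal{M}}_\C$.
\end{theo}

The three results come from one phenomenon. When a family of arcs tends to an arc of higher order, rational curves split off in $\PP^{n-1}$, and these have high contact with the projectivized tangent cone.

The paper is organized as follows. Section 2 fixes the notation and recalls some facts on rational curves and their degenerations. Theorem \ref{B} is proved in Section 3. In Section 4 we show that the multiplicity becomes independent of the non-uniruled hypersurface $Y$ once the tangent line of the arcs is prescribed; Theorem \ref{A} then follows from Theorem \ref{B}. In Section 5 we find divisors fibred over modular curves in $\overline{\Pi^m_X}\setminus\Pi^m_X$, and deduce Theorem \ref{C}.

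\section{Reminders and notation}

We write $\PP=\PP^{n-1}$. A \emph{very general} point is a point outside a countable union of proper closed subvarieties. Let $V_m$ be the space of polynomials $\psi=\sum_{j<m}a_jt^j$ with $a_j\in\C^n$. Writing an arc as $t\psi(t)$, we regard $\Pi^m_X$ as a subset of $V_m$. By Artin's approximation theorem, formal and convergent arcs have the same truncations.

Let $F$ be an irreducible form of degree $d$, defining $Y\subset\PP$ and its cone $X$. Write $F(\psi)=\sum F_j(\psi)t^j$. For $j\geq1$, $F_j$ is the sum of $dF(a_0)\cdot a_j$ and a polynomial in $a_0,\ldots,a_{j-1}$. Hence
$$\{\psi\in V_m\mid F_0=\cdots=F_{m-1}=0,\ dF(a_0)\neq0\}$$
is smooth and irreducible of codimension $m$. Let $M_m$ be its closure. The implicit function theorem and Kolchin's irreducibility theorem [Ko] give $\overline{\Pi^m_X}=M_m$. This is a cone, so $\mu_m=\deg M_m$.

\medskip
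Let $u:\PP^1\to\PP$ be a morphism of degree $k\geq1$ such that $u(0)$ is a smooth point of $Y$, and let $g$ be a local equation of $Y$ there. The \emph{contact} of $u$ is $\ord_0(g\circ u)$, possibly infinite. For $e\geq1$, let $R_{k,e}$ be the scheme of such morphisms with contact $\geq e$. It is locally defined by $e$ equations in the smooth space of morphisms. Its tangent space at $u$ is $H^0(\mathcal{E}_u)$, where $\mathcal{E}_u\subset u^*T_\PP$ is the sheaf of those $\xi$ for which $\ord_0\,dg(\xi)\geq e$. This bundle has rank $n-1$ and degree $nk-e$. We call $u$ \emph{free} in $R_{k,e}$ if $\mathcal{E}_u$ is globally generated. The following lemma is a form of a standard argument (cf. [K-M]).

\begin{lem}\label{free}
\begin{itemize}
\item[1)] If $u$ is free, the $e$ equations have independent differentials at $u$, the evaluation $\ev_0:R_{k,e}\to Y$ is a submersion at $u$ with fibres of dimension $nk+1-e$, and $e\leq nk-1$.
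\item[2)] The images of the non-free elements of $R_{k,e}$ lie in a proper closed subset of $\PP$.
\end{itemize}
\end{lem}

\pf If $u$ is free, then $H^1(\mathcal{E}_u)=0$, which gives the independence, and $H^0(\mathcal{E}_u)\to T_{u(0)}Y$ is onto. The kernel has dimension $(nk-e+n-1)-(n-2)$. It contains the images under $du$ of the vector fields of $\PP^1$ vanishing at $0$, so $nk+1-e\geq2$.

Let $S$ be an irreducible component of the non-free locus. It is stable under $\mathrm{Aut}(\PP^1,0)$. If its curves were dense in $\PP$, the map $u\mapsto u(1)$ would be dominant on $S$. By generic smoothness, some $\mathcal{E}_u$ with $u\in S$ would then be generated by its sections at the point $1$. A bundle on $\PP^1$ with this property is globally generated, a contradiction.
\fin

Call a smooth point $p\in Y$ \emph{good} if, for all $k$ and $e$, every $u\in R_{k,e}$ with $u(0)=p$ is free. If $Y$ is not uniruled, its very general point is good. Indeed, by 2), an irreducible family of non-free curves on which $\ev_0$ is dominant must sweep out $Y$ itself. By 1), a good point $p$ has the following properties.
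\begin{itemize}
\item[(G1)] A curve $u$ of degree $k$ with $u(0)=p$ has contact at most $nk-1$. In particular it does not lie in $Y$.
\item[(G2)] Those of contact $\geq e$ sweep out a subset of $\PP$ of dimension at most $nk-e$.
\end{itemize}

Now let $\psi_\lambda\in V_m$ depend holomorphically on a small $\lambda\in\C$. Suppose that $\psi_\lambda(0)\neq0$ for $\lambda\neq0$, and that $\psi_0=t^k\chi$ with $\chi(0)\neq0$. Let $\Delta$ be a small disc in the variable $t$. After a finite base change in $\lambda$ and a modification over $t=\lambda=0$, the meromorphic map $[\psi_\lambda(t)]$ becomes a holomorphic map $U$ from a smooth surface to $\PP$. We may take the central fibre of this surface to be a reduced nodal curve $\Delta\cup\mathcal{T}$, where $\mathcal{T}$ is a tree of projective lines attached at $0$. On $\Delta$ we have $U=[\chi]$. The degree of $U$ on $\mathcal{T}$ is at most $k$, with equality if $\psi_\lambda$ does not vanish on $\Delta$ for $\lambda\neq0$.

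Let $\gamma$ be a section of $U^*\mathcal{O}(d)$ equal to $F(U)$ on the central fibre. Let $\Gamma$ be a compact connected component of the zero set of $F(U)$ in that fibre. The number of zeros of $\gamma$ on the nearby fibres which tend to $\Gamma$ is
\begin{equation}\label{arg}
d\cdot\deg(U|_\Gamma)+\sum_{\beta}\ord_\beta F(U),
\end{equation}
where $\beta$ runs over the branches of the central fibre leaving $\Gamma$ (cf. [Ga]). This is the argument principle. On a neighbourhood of $\Gamma$, both numbers are the degree of $U^*\mathcal{O}(d)$ on a fibre, relative to the trivialization $\gamma$ on its boundary circles.

\medskip
Finally, let $\mathcal{G}$ be the space of stable maps of genus $0$ and bidegree $(1,N-1)$ to $\PP^1\times\PP$. It is projective. At a map without automorphisms it is smooth, and the smoothing parameters of the nodes are part of a coordinate system [F-P]. There is a birational morphism $\pi:\mathcal{G}\to\PP(V_N)$ which sends the graph of $[\chi]$, with a tree of degree $k$ attached at $t=b$, to $[(t-b)^k\chi]$; see [Gi].

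\section{Ordinary points of multiplicity $n$ and the mirror map}

In this section $Y=\{F=0\}$ is smooth of degree $n$, hence not uniruled. Until the last step, $X$ is the cone over $Y$.

Fix $k\geq1$ and put $e=nk-1$. Let $\mathcal{C}_k$ be the space of free $u\in R_{k,e}$ with $u^*Y=e[0]+[\infty]$, modulo $\C^*$. Such a map has no automorphism, since it is an immersion at its only simple intersection with $Y$. By Lemma \ref{free}, $\mathcal{C}_k$ is smooth of dimension $n-2$ and $\ev_0:\mathcal{C}_k\to Y$ is \'etale. Let $\nu_k\geq0$ be its degree, and put
$$w_k=(nk-1)\nu_k.$$
Thus $\nu_k$ curves of degree $k$ have contact $e$ at a very general point of $Y$.

\begin{lem}\label{count}
Let $c\in\PP$ be very general. For every non-constant $u:\PP^1\to\PP$ through $c$, the set $u^{-1}(Y)$ has at least two points. The curves of $R_{k,e}$ through $c$ belong to $\mathcal{C}_k$, and their point of contact is good. The evaluation map from the universal curve over $\mathcal{C}_k$ to $\PP$ is \'etale over $c$, and has degree $nk\,w_k$.
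\end{lem}

\pf The first two assertions follow from Lemma \ref{free}, because no element of $R_{j,nj}$ is free and $\ev_0$ is \'etale on $\mathcal{C}_k$.

For the degree we use a residue argument of C. Voisin [V]. Let $\Omega$ be a generator of $K_\PP(Y)$, with residue $\omega$. Its pull-back to the universal curve has logarithmic poles along the sections $0$ and $\infty$, and no other pole. In a fibre coordinate $\tau$ it therefore equals $e\,\ev_0^*\omega\wedge d\tau/\tau$. So the evaluation is \'etale outside the two sections, and $\ev_\infty^*\omega=-e\,\ev_0^*\omega$. Integrating $\omega\wedge\bar\omega$, we get $\deg\ev_\infty=e^2\nu_k$.

The universal curve is birational to $\overline{\mathcal{C}}\times\PP^1$, where $\overline{\mathcal{C}}$ is a smooth compactification of $\mathcal{C}_k$, and $\ev_0^*\omega$ is holomorphic on $\overline{\mathcal{C}}$. The two sections are smooth and disjoint, so they are the only divisorial valuations along which the pulled back form has a pole. On the other hand it has a pole along every valuation lying over $\ord_Y$. The ramification indices of the two sections are $e$ and $1$. The degree is therefore $e\nu_k+e^2\nu_k=nk\,w_k$.
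\fin

We work in $V_N$, with $N$ large compared with the other indices, and still write $M_s$ for its inverse image in $V_N$. Put $M_0=V_N$. For $k,s\geq0$, let $Z_{k,s}$ be the closure of
$$\{t^k\chi\mid\chi(0)\neq0,\ F(\chi)\equiv0\bmod t^s\}.$$
It is irreducible, of codimension $nk+s$ and degree $\mu_s$. Let $J_r$ be the scheme $F_0=\cdots=F_{r-1}=0$. As a set, it is the union of the $Z_{k,s}$ with $nk+s=r$ and of $Z_{\lceil r/n\rceil,0}$. Its components have codimension at most $r$. Hence $J_r$ is a complete intersection, whose components are the $Z_{k,s}$ with $nk+s=r$. In particular the divisor of $F_r$ on $M_r$ has the form
\begin{equation}\label{div}
\mathrm{div}(F_r|_{M_r})=\sum_{0\leq nk\leq r+1}w_{r,k}\,[Z_{k,r+1-nk}],\qquad w_{r,0}=1.
\end{equation}

\begin{prop}\label{mult}
For $k\geq1$, one has $w_{r,k}=w_k$ if $r\geq nk$, and $w_{r,k}=nk\,w_k$ if $r=nk-1$.
\end{prop}

\pf Put $e=nk-1$, $s=r-e\geq0$ and $Z=Z_{k,s}$. Let $\psi_0=t^k\chi$ be a very general point of $Z$. Then $F(\psi_0)$ has order exactly $r+1$. For $\psi\in M_r$ near $\psi_0$ we thus have, on $\Delta$,
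$$F(\psi)=t^r(t-a)\cdot\text{unit},$$
and $F_r$ is the product of $a=a(\psi)$ by a unit. If $\psi(0)\neq0$, then $\psi$ does not vanish on $\Delta$, since a zero of $\psi$ is a multiple zero of $F(\psi)$. Let $\widetilde M\subset\mathcal{G}$ be the strict transform of $\PP(M_r)$. We compute the divisor of $a$ on $\widetilde M$ and push it forward.

\medskip
\underline{The fibre over $\psi_0$.} A point of this fibre is the limit of a family $\psi_\lambda\in M_r$ as in Section 2. The zeros of $F(U)$ on the nearby fibres are $t=0$, with multiplicity $r$, and $t=a$.

Suppose $s\geq1$. Then $p=[\chi(0)]$ is very general in $Y$. Let $\Gamma$ be the connected component of $U^{-1}(Y)$, in the central fibre, which contains $0\in\Delta$. By (G1), $U$ contracts $\Gamma$ to $p$. At least one non-constant component of $\mathcal{T}$ meets $\Gamma$. Let $k_j$ be the degrees of these components and $e_j$ their contacts there. By (\ref{arg}), $s+\sum e_j\geq2$ zeros tend to $\Gamma$, so $t=0$ is among them. Therefore
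\begin{equation}\label{one}
nk-1\leq\sum e_j\leq\sum(nk_j-1),\qquad\sum k_j\leq k.
\end{equation}
It follows that $\mathcal{T}$ has a single non-constant component, of degree $k$ and contact $e$. The stable limit is the graph of $[\chi]$ with a curve $u\in\mathcal{C}_k$ attached by its point of contact. There are $\nu_k$ such stable maps.

Suppose $s=0$. Then $c=[\chi(0)]$ is very general in $\PP$. Some non-constant component $u$ of $\mathcal{T}$ passes through $c$. Since $\mathcal{T}$ is a tree, the points of $u^{-1}(Y)$ lie in distinct connected components of $U^{-1}(Y)$. By (\ref{arg}), each of these components attracts a zero. By Lemma \ref{count} there are then exactly two such points. One component attracts only $t=a$, so $u$ is transverse to $Y$ there. Hence $u\in\mathcal{C}_{k'}$ for some $k'\leq k$, and its point of contact is good. The other component attracts $t=0$, and is contracted by (G1). So (\ref{one}) holds again, and $k'=k$. The stable limit is the graph of $[\chi]$ with a curve $u\in\mathcal{C}_k$ attached by a point lying over $c$. There are $nk\,w_k$ such stable maps.

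Near any of these stable maps, $\mathcal{G}$ is smooth. There are functions $b$ and $\rho$ on $\mathcal{G}$ such that the universal curve near the node is
$$\sigma\zeta=\rho,\qquad\sigma=t-b.$$
Here $\zeta$ is a coordinate on the attached line, and $\rho=0$ is the boundary divisor.

\medskip
\underline{Local computation for $s\geq1$.} Let $g$ be an equation of $Y$ at $p$, pulled back to the universal curve. On the two branches of the node it has orders $s$ and $e$. The monomials $1,\sigma,\ldots,\sigma^{s-1},\zeta,\ldots,\zeta^e$ form a basis of $\C\{\sigma,\zeta\}/(\sigma\zeta,g)$, and in this algebra $\sigma^s$ is a non-zero multiple of $\zeta^e$. By the preparation theorem, $g$ is the product of a unit by
$$h=\sigma^s+\sum_{0\leq i<s}g_i\sigma^i+\sum_{0<j\leq e}g_{-j}\zeta^j,$$
where the coefficients are functions on $\mathcal{G}$ and $g_{-e}$ is invertible. Multiplying $\zeta$ and $\rho$ by $g_{-e}^{1/e}$, we arrange that $g_{-e}=1$.

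Consider the subspace $B$ defined by the $r+1$ functions $\rho$, $b$ and $g_i$, $-e<i<s$. It is the fibre product over $Y$ of $\mathcal{C}_k$ with the smooth space of maps $[\chi]$ of contact $\geq s$. So $B$ is smooth of codimension $r+1$, and $\pi$ maps it locally isomorphically onto $\PP(Z)$. Consequently these $r+1$ functions are part of a coordinate system on $\mathcal{G}$.

For $\rho\neq0$, $\sigma^eh$ is a monic polynomial of degree $r$ in $\sigma$. The point lies in $\widetilde M$ if and only if this polynomial is $t^r=(\sigma+b)^r$, that is:
$$\rho^e=b^r,\qquad g_i=\binom r{e+i}b^{s-i}\ \ (0\leq i<s),\qquad
g_{-j}=\binom r{e-j}\frac{b^{s+j}}{\rho^j}\ \ (0<j<e).$$
Here $|b^{s+j}/\rho^j|=|b|^{s(1-j/e)}$ tends to $0$ with $b$. Thus $\widetilde M$ is locally the product of $B$ by a reduced curve on which $b$ has degree $e$. The simple zero lies on the attached line, away from the node, so $a=b+O(\rho)=b(1+o(1))$. The divisor of $a$ is therefore $e[B]$. Summing over the fibre gives $w_{r,k}=e\nu_k=w_k$.

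\medskip
\underline{Local computation for $s=0$.} Use the coordinate $\tau=(t-b)/\rho$ near the point of contact. After changing $b$ by a multiple of $\rho$, the Weierstrass polynomial of $g$ is $\tau^e+g_2\tau^{e-2}+\cdots+g_e$. The $r+1$ functions $\rho,b,g_2,\ldots,g_e$ define the fibre product over $\PP$ of the space of maps $[\chi]$ with the universal curve over $\mathcal{C}_k$. By Lemma \ref{count} it is \'etale over $\PP(Z)$. These functions are again part of a coordinate system, and $\widetilde M$ is given by $b=g_2=\cdots=g_e=0$. On it $a=\rho\tau_1$, where $\tau_1\neq0$ is the position of the simple zero. So each point of the fibre contributes $1$, and $w_{r,k}=nk\,w_k$.
\fin

\begin{lem}\label{bez}
The multiplicity of $J_{nk}$ along $Z_{k,0}$ is $(nk)!/k!^n$.
\end{lem}

\pf Let $t^k\chi$ be very general in $Z_{k,0}$. Use the transversal slice $a_0+\cdots+a_{k-1}t^{k-1}+t^k\chi$, and give the coordinates of $a_j$ the weight $k-j$. For $i<nk$, the terms of $F_i$ have weight at least $nk-i$. The part of weight $nk-i$ is the coefficient of $t^i$ in $F(P)$, where $P=a_0+\cdots+a_{k-1}t^{k-1}+\chi(0)t^k$.

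If all these parts vanish, then $F(P)=F(\chi(0))t^{nk}$. The map $[P]$ then passes through $[\chi(0)]$ and can meet $Y$ only at $t=0$. By Lemma \ref{count} it is constant, whence $P=\chi(0)t^k$. So the origin is the only common zero of these parts. The weighted B\'ezout formula gives the length $\prod_{i<nk}(nk-i)/\prod_{j<k}(k-j)^n$.
\fin

\pf[ of \ref{B}]

\underline{The formula.} Put $W(y)=y+\sum_{k\geq1}w_ky^{1-nk}$. Its Faber polynomials $P_r(x)$ are defined by
\begin{equation}\label{faber}
\frac{yW'(y)}{W(y)-x}=\sum_{r\geq0}P_r(x)y^{-r}.
\end{equation}
Multiply by $W-x$ and compare coefficients. By Proposition \ref{mult}, the result reads
$$P_0=1,\qquad xP_r=\sum_{0\leq nk\leq r+1}w_{r,k}P_{r+1-nk}.$$
Taking degrees in (\ref{div}) gives the same recursion with $x=n$. Hence $\mu_r=P_r(n)$.

Write $[J_r]=\sum c_{r,k}[Z_{k,r-nk}]$. The cycle $[J_{r+1}]$ is the divisor of $F_r$ on $[J_r]$, and $F_r(t^k\chi)=F_{r-nk}(\chi)$. So (\ref{div}) and induction on $r$ give $x^r=\sum c_{r,k}P_{r-nk}(x)$. Let $\ell$ be the linear form on $\Q[x]$ with $\ell(P_0)=1$ and $\ell(P_r)=0$ for $r>0$. By Lemma \ref{bez}, $\sum\ell(x^r)z^r=\Phi(z)$. Applying $\ell$ to (\ref{faber}), we obtain
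$$\frac{yW'}{W}\,\Phi(1/W)=1.$$
With $z=1/W(y)$, this says that $d\log(1/y)/d\log z=\Phi(z)$. Hence $1/y=T(z)$. Putting $x=n$ in (\ref{faber}) gives the announced formula for $S(T)=\sum\mu_mT^m$.

\medskip
\underline{Growth.} Write $\Theta=\Theta_n$. By Stirling's formula, $(nk)!/k!^n$ is asymptotic to a constant multiple of $n^{nk}k^{-(n-1)/2}$. So $T(z)$ is an increasing analytic isomorphism from $[0,1/n)$ onto $[0,1/\Theta)$. The series $S$ and $W$ have non-negative coefficients, and continue analytically along the corresponding real intervals. By Pringsheim's theorem they converge for $|T|<1/\Theta$ and for $|y|>\Theta$ respectively. In particular $\limsup\mu_m^{1/m}\leq\Theta$.

By monotone convergence, $W(\Theta)=n$. Therefore
$$\frac{W(y)-n}{y-\Theta}=1-K(1/y),\qquad
K(T)=\sum_{k\geq1}w_k\sum_{i=1}^{nk-1}\Theta^{i-nk}T^i.$$
Taking logarithmic derivatives, we find
$$S(T)=\frac1{1-\Theta T}+\frac{TK'(T)}{1-K(T)}.$$
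Since $K$ has non-negative coefficients, $\mu_m\geq\Theta^m$.

\medskip
\underline{Irrationality.} As $z$ increases to $1/n$, $\Phi(z)$ has a finite limit if $n\geq4$, and is asymptotic to a multiple of $-\log(1-nz)$ if $n=3$. In both cases
$$-\log(\Theta T(z))=\int_z^{1/n}\Phi(\xi)\frac{d\xi}{\xi}\sim(1-nz)\Phi(z),$$
so $(1-\Theta T)S(T)$ tends to $1$. If $S$ were rational, $W'/(W-n)$ would thus have a simple pole of residue $1$ at $\Theta$. Then $W-n$ would extend holomorphically with a simple zero, and $\Phi=W/(yW')$ would extend holomorphically to $z=1/n$. This contradicts Pringsheim's theorem.

\medskip
\underline{Passage to an analytic germ.} Let $X$ now be defined by $f=\sum_{l\geq0}f_{n+l}$, with $f_j$ homogeneous of degree $j$ and $f_n=F$. Put $G_\lambda(t,x)=\sum(\lambda t)^lf_{n+l}(x)$. The arcs of $X$ are the $t\psi$ with $G_1(t,\psi)=0$. Since $Y$ is smooth, those with $\psi$ of order $k<m$ have truncations forming a set of dimension $(n-1)(m-k)$. Thus $\mu_m$ is the multiplicity at $0$ of the closure $M'$ of
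$$\{\psi\in V_m\mid\psi(0)\neq0,\ G_1(t,\psi)\equiv0\bmod t^m\}.$$
The tangent cone of $M'$ is the limit of the varieties $\lambda^{-1}M'$, which are defined in the same way by $G_\lambda$. It has pure codimension $m$, lies in $J_m$, and agrees with $M_m$ as a scheme where $a_0\neq0$. It suffices to see that it contains no $Z_{k,s}$ with $nk+s=m$ and $k\geq1$.

Otherwise, working again in $V_N$, a very general point $t^k\chi$ of $Z_{k,s}$ is the limit of a family with $\psi_\lambda(0)\neq0$ and $G_\lambda(t,\psi_\lambda)=t^m\cdot\text{unit}$. In the setting of Section 2, write locally $\psi_\lambda=q\,\widetilde\psi$, where $q$ is a function and $\widetilde\psi$ does not vanish. The expressions $\sum(\lambda tq)^lf_{n+l}(\widetilde\psi)$ define a section $\gamma$ of $U^*\mathcal{O}(n)$. Its only zero on a nearby fibre is $t=0$, with multiplicity $m$. If $s\geq1$, then (\ref{arg}) and (G1) give $m=s+\sum e_j<s+nk$, which is absurd. If $s=0$, then by (\ref{arg}) a non-constant component through $[\chi(0)]$ meets $Y$ at a single point, contrary to Lemma \ref{count}.
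\fin

\section{Arcs with a prescribed tangent and growth of the multiplicities}

We return to an irreducible hypersurface $Y=\{F=0\}$ of any degree $d$. For a smooth point $p\in Y$, let $M_m(Y,p)$ be the closure of
$$\{\psi\in V_m\mid[\psi(0)]=p,\ F(\psi)\equiv0\bmod t^m\}.$$
This is an irreducible cone of codimension $m+n-2$, which depends only on the germ of $Y$ at $p$. Let $\mu_m(Y,p)$ be its degree.

\begin{prop}\label{univ}
If $p$ is a good point of $Y$, then $\mu_m(Y',p')\leq\mu_m(Y,p)$ for every hypersurface $Y'\subset\PP$ and every smooth point $p'\in Y'$. In particular the value of $\mu_m(Y,p)$ at a good point is a number $\epsilon_m$ which depends only on $m$ and $n$.
\end{prop}

\pf We may assume that $p'=p$. Multiplying one of the equations by a power of a linear form not vanishing at $p$, we may also assume that their degrees are equal. This changes neither the germs at $p$ nor the properties (G1) and (G2).

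The forms of this degree which vanish simply at $p$ make up an irreducible variety. Take a line $F_\lambda$ in it, with hypersurfaces $Y_\lambda$. The limit of the cycles $M_m(Y_\lambda,p)$ as $\lambda\to0$ is the sum of $M_m(Y_0,p)$ and of an effective cycle of codimension $m+n-2$ supported in $\{a_0=0\}$. So the generic value of $\mu_m(\cdot,p)$ is its largest value. It remains to prove that the extra cycle vanishes when $F_0=F$. We show that the limit points with $a_0=0$ lie in a set of codimension at least $m+n-1$.

The origin has codimension $nm\geq m+n-1$. Any other such point is $\psi_0=t^k\chi$, with $1\leq k<m$ and $\chi(0)\neq0$. After a base change, it is the limit of a family with $[\psi_\lambda(0)]=p$ and $F_\lambda(\psi_\lambda)\equiv0\bmod t^m$. Apply Section 2 with $\gamma=F_\lambda(U)$. Let $\Gamma$ be the connected component of $U^{-1}(p)$, in the central fibre, to which the section $t=0$ tends. Let $u_j$ be the non-constant components of $\mathcal{T}$ meeting $\Gamma$, with degrees $k_j$ and contacts $e_j\leq nk_j-1$.

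\medskip
\underline{First case: $\Gamma$ meets $\Delta$.} Then $[\chi(0)]=p$. Either $F(\chi)=0$, or (\ref{arg}) gives $m\leq\ord\,F(\chi)+\sum e_j$. In both situations $\ord\,F(\chi)\geq m+1-nk$. These conditions on $\psi_0$ have codimension
$$nk+(n-1)+\max(0,m-nk)\geq m+n-1.$$

\underline{Second case: $\Gamma$ does not meet $\Delta$.} Then (\ref{arg}) gives $m\leq\sum e_j<n\sum k_j$. If $nk\geq m+n-1$, divisibility by $t^k$ already has the required codimension. Otherwise $n(k-1)<m$, which forces $\sum k_j=k$. The $u_j$ are then all the non-constant components of $\mathcal{T}$, and $[\chi(0)]$ lies on one of them, say $u_1$. We have
$$nk_1-e_1\leq\sum(nk_j-e_j)\leq nk-m.$$
By (G2), $[\chi(0)]$ lies in a fixed subset of $\PP$ of dimension at most $nk-m$. The codimension is at least $nk+(n-1)-(nk-m)=m+n-1$.
\fin

Next we show that prescribing the tangent changes the multiplicity by at most a polynomial factor.

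\begin{lem}\label{siu}
For a very general point $p\in Y$ and all $m\geq1$,
$$d\,\mu_m(Y,p)\leq\mu_m\leq d\,(2nm^2d^2)^{n-2}\mu_m(Y,p).$$
\end{lem}

\pf Let $B_0\subset Y\times\PP(V_m)$ be the graph of the rational map $[\psi]\mapsto[\psi(0)]$ on $\PP(M_m)$. Let $h$ and $L$ be the two hyperplane classes. For $0\leq j\leq n-2$, let $B_j$ be the inverse image of a general linear section $Y_j$ of codimension $j$ in $Y$. It has dimension $D_j<nm$, and it is irreducible if $j<n-2$. Put $\beta_j=L^{D_j}\cdot B_j$. Then
$$\beta_0=\mu_m,\qquad\beta_{j+1}=L^{D_j-1}h\cdot B_j,\qquad\beta_{n-2}=d\,\mu_m(Y,p).$$
The class $L-h$ is that of the effective divisor $a_0=0$, so $\beta_j\geq\beta_{j+1}$. This is the first inequality.

For the second, let $j<n-2$ and choose coordinates with $\partial_nF\neq0$. Let $\psi$ be a general point of $B_j$. Cut the cone over $Y_j$ by a general affine plane through $a_0$, inside the linear space defining $Y_j$. This gives a curve of degree at most $d$, with non-constant image in $Y_j$. Move $a_0$ along this curve, keeping fixed the first $n-1$ coordinates of $a_1,\ldots,a_{m-1}$. By implicit differentiation, the last coordinate of $a_i$ is $Q_i(a_0)/\partial_nF(a_0)^{2i-1}$, with $\deg Q_i\leq(2i-1)(d-1)$. After clearing denominators, $[\psi]$ is given by polynomials of degree at most $2md$ in $a_0$.

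We thus obtain a curve through the general point of $B_j$, of $L$-degree at most $2md^2$ and of positive $h$-degree. Hence $L-2md^2h$ is not big on $B_j$. By Siu's criterion ([La], Theorem 2.2.15), a difference $A-A'$ of nef divisors on a projective variety of dimension $D$ is big as soon as $A^D>D\,A^{D-1}A'$. Consequently $\beta_j\leq nm\cdot2md^2\,\beta_{j+1}$.
\fin

\pf[ of \ref{A}] Apply Lemma \ref{siu} and Theorem \ref{B} to a smooth hypersurface of degree $n$. This gives $\lim\epsilon_m^{1/m}=\Theta_n$. For an arbitrary $Y$ and a very general $p$, Proposition \ref{univ} gives $\mu_m(Y,p)\leq\epsilon_m$, with equality if $Y$ is not uniruled. Assertions 1) and 2) follow from Lemma \ref{siu}.

Let $Y$ be smooth. If $d\geq n$ it is not uniruled, and 2) applies. If $d<n$, the solutions of $F_0=\cdots=F_{m-1}=0$ of order $k\geq1$ have codimension $nk+\max(0,m-dk)>m$. These equations then define $M_m$ with multiplicity one, so $\mu_m=d^m$. Taking $d=n-1$ in 1) gives $\Theta_n\geq n-1$. The inequality $\Theta_n<n$ is clear from the definition.
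\fin

\section{The boundary of Nash's sets and modular curves}

Let $X$ be the germ of Theorem \ref{C}. Write its equation as $F+H$, where
$$F=v_1^2A(x)+v_2^2C(x),\qquad A=x_1^3+x_2^3+x_3^3,\qquad C=x_1x_2x_3,$$
and $H$ is the Fermat sextic. The partial derivatives of $H$ vanish together only at $0$. So $F+H$ has finitely many critical points, and the singularity is isolated. By [D-L], Lemma 4.3, $\dim\Pi^m_X\leq4m$. Hence the constructible set
$$\partial_m=\overline{\Pi^m_X}\setminus\Pi^m_X$$
has dimension at most $4m-1$.

Let $E_v\subset\PP^2$ be the cubic $F(v,\cdot)=0$, with the flex $[1:-1:0]$ as origin. These cubics form the Hesse pencil. We use the following known fact: \emph{if $E$ is a smooth plane cubic with a flex as origin, and $p\in E$ has order $3k$, there is a morphism $u:\PP^1\to\PP^2$ of degree $k$, birational onto its image, with $u(0)=p$ and $u^*E=3k[0]$.} The Gromov--Witten invariant which counts these curves is indeed positive; see [Bo], Section 1.2, and [C-G-K-T].

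\begin{prop}\label{mod}
For all large $k$ and $m=5k$, the closure of $\partial_m$ has an irreducible component of dimension $4m-1$ which admits a dominant rational map to the modular curve $X_1(3k)$.
\end{prop}

\pf For $k\geq2$, the points of order $3k$ on the smooth $E_v$ form an infinite constructible subset of $\PP^2$. These subsets are pairwise disjoint. At most one of them can therefore meet the irreducible curve $H(0,x)=0$ in infinitely many points. For large $k$ we may thus choose a smooth $E_v$, with $v_1v_2\neq0$, and a point $p\in E_v$ of order $3k$ with $H(0,p)\neq0$. As $p$ is not a base point of the pencil, $A(p)C(p)\neq0$. Let $Q_0$ be a triple of polynomials of degree $\leq k$ defining a curve $u$ as above. Then $P_0=(\tau^kv,Q_0(\tau))$ belongs to
$$\mathcal{P}=\{P\in(\C[\tau]_{\leq k})^5\mid F(P)\equiv0\bmod\tau^{5k}\}.$$

\underline{The dimension of $\mathcal{P}$ at $P_0$ is $5$.} It is at least $5$, since there are $5k$ equations. For $P\in\mathcal{P}$ near $P_0$, $F(P)$ is a non-zero multiple of $\tau^{5k}$. Near $x=Q_0(0)$ we have $F=\ell_+\ell_-$, with $\ell_\pm=\sqrt A\,v_1\pm\sqrt{-C}\,v_2$. On a small disc the functions $\ell_\pm(P)$ vanish only at $0$. By Hurwitz's theorem their orders are those of $\ell_\pm(P_0)$, so they are at least $k$. Hence $P=(\tau^kv',Q)$, where $Q$ has contact $3k$ with $E_{v'}$. The point of contact is a $3k$-torsion point near $p$, so it still has order $3k$.

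By Lemma \ref{free}, a given smooth cubic has only finitely many such curves. Each accounts for three parameters in $Q$: a reparametrization fixing $0$, and a scalar. So the dimension is $5$, and a component $\mathcal{W}$ of $\mathcal{P}$ through $P_0$ dominates the plane of the $v'$.

Let $D\subset\C^5$ be the closure of the set of coefficients of $\tau^k$ of the elements of $\mathcal{W}$. Over a general $v'$, it is a union of cones over curves of the above kind. Thus $D$ is irreducible of dimension $4$, and $F$ does not vanish identically on it. A general point $(v',x)$ of $D$ lies on only one of these curves. Associating with it $E_{v'}$ and the point of contact of that curve, we get a dominant rational map from $D$ to $X_1(3k)$.

\medskip
\underline{The component.} Put
$$Z=\{t^k(c+t\eta(t))\in V_m\mid c\in D,\ \eta\in V_{4k-1}\}.$$
Its dimension is $4+5(4k-1)=4m-1$. Its points with $F(c)\neq0$ are not truncations of arcs of $X$. It remains to show that $Z\subset\overline{\Pi^m_X}$.

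Fix $\eta$, and fix $P_1\in\mathcal{W}$ near $P_0$. For $P\in(\C[\tau]_{\leq k})^5$ and $\lambda\neq0$, put
$$\psi(t)=\lambda^kP(t/\lambda)+t^{k+1}\eta(t),\qquad
\widetilde P(\tau)=P(\tau)+\lambda\tau^{k+1}\eta(\lambda\tau).$$
The condition $F(\psi)+tH(\psi)\equiv0\bmod t^m$ is equivalent to
$$F(\widetilde P)+\lambda^{k+1}\tau H(\widetilde P)\equiv0\bmod\tau^{5k}.$$
These are $5k$ polynomial equations in the $5k+6$ variables $(P,\lambda)$. For $\lambda=0$ they define $\mathcal{P}$, which has dimension $5$ at $P_1$. So $(P_1,0)$ is a limit of solutions with $\lambda\neq0$.

For these solutions $H(a_0)\neq0$, and the coefficient of $t$ gives $dF(a_0)\cdot a_1=-H(a_0)$. Hence $dF(a_0)\neq0$, and $\psi\in\Pi^m_X$ by the implicit function theorem. The limit of these $\psi$ is $t^k(c+t\eta)$, where $c$ is the leading coefficient of $P_1$. Such points are Zariski dense in $Z$.
\fin

\begin{lem}\label{hodge}
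The Tannakian category generated by finitely many polarizable rational Hodge structures contains only finitely many simple objects of type $\{(1,0),(0,1)\}$.
\end{lem}

\pf It is the category of representations of a connected reductive group $G$ over $\Q$, the Mumford--Tate group. Fix a maximal torus of $G_{\overline\Q}$. Let $\Xi$ be the finite set of its cocharacters which lie in a Galois conjugate of the conjugacy class of the Hodge cocharacter. These classes generate $G$, and $\Xi$ is stable under the Weyl group. Hence $\Xi$ spans the rational space of cocharacters. The weights of a rational representation of the given type take only two values on $\Xi$. They therefore belong to a fixed finite set, which leaves finitely many simple representations.
\fin

\pf[ of \ref{C}] The Hodge characteristic is a ring homomorphism $\chi_h$ from $\mathcal{M}_\C$ to the Grothendieck ring of polarizable rational Hodge structures. Let $B$ be a constructible set of dimension $\delta$. The part of weight $2\delta-1$ of $\chi_h(B)$ is
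$$-\sum_Z\big[H^1(\widetilde Z)(1-\delta)\big],$$
where $Z$ runs over the components of dimension $\delta$ and $\widetilde Z$ is a smooth projective model of $Z$. Indeed, sets of smaller dimension contribute only weights $\leq2\delta-2$. No cancellation can occur in this sum.

Let $k$ be a large prime. Since $X_1(3k)$ dominates $X_0(k)$, Proposition \ref{mod} shows that all simple factors of $H^1(X_0(k))$ occur, up to a Tate twist, in $\chi_h(\partial_{5k})$. The Jacobian of $X_0(k)$ is non-zero and has purely toric reduction at $k$ (see [D-R]). So none of its simple factors over $\overline\Q$ has potentially good reduction above $k$. A given abelian variety over $\overline\Q$ has good reduction outside finitely many primes. Therefore infinitely many distinct simple Hodge structures of type $\{(1,0),(0,1)\}$ occur in this way.

By Lemma \ref{hodge}, applied with $\Q(1)$ among the generators, the classes $[\partial_m]$ lie in no finitely generated subring of $\mathcal{M}_\C$. The classes $[\Pi^m_X]$ do lie in one, because their generating series is rational ([D-L], Theorems 1.1 and 5.4). Since $[\overline{\Pi^m_X}]=[\Pi^m_X]+[\partial_m]$, the first assertion follows. It implies the second.

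Finally, $[\Pi^m_X]\LL^{-4m}$ converges ([D-L], Theorem 7.1; [H], Theorem 5.2). If $[\overline{\Pi^m_X}]\LL^{-4m}$ converged too, the part of weight $-3$ of $\chi_h([\partial_m]\LL^{-4m})$ would be eventually constant. We have just seen that it is not.
\fin

\begin{rem}
Several cases are left open. We do not determine the growth rate for cones over singular uniruled hypersurfaces, nor for non-homogeneous germs of multiplicity $d>n$. We also do not know whether the motivic series of the closures is already irrational for the cone over a smooth plane cubic, as its series of multiplicities is.
\end{rem}

\section*{Bibliography}
\begingroup
\parindent0pt\parskip3pt

[A-P] R. Ait El Manssour and G. Pogudin, \textit{Multiplicity structure of the arc space of a fat point}, arXiv:2111.10446.

[Bo] P. Bousseau, \textit{A proof of N. Takahashi's conjecture for $(\PP^2,E)$ and a refined sheaves/Gromov--Witten correspondence}, arXiv:1909.02992.

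[B-M-S] C. Bruschek, H. Mourtada and J. Schepers, \textit{Arc spaces and Rogers--Ramanujan identities}, arXiv:1101.4950.

[Bu] N. Budur, \textit{Loops and mirrors}, arXiv:2611.14110.

[C-H] L. Caporaso and J. Harris, \textit{Counting plane curves of any genus}, Invent. Math. \textbf{131} (1998).

[C-G-K-T] J. Choi, M. van Garrel, S. Katz and N. Takahashi, \textit{Log BPS numbers of log Calabi--Yau surfaces}, Trans. Amer. Math. Soc. \textbf{374} (2021).

[D-R] P. Deligne and M. Rapoport, \textit{Les sch\'emas de modules de courbes elliptiques}, Lecture Notes in Math. \textbf{349}, Springer, 1973.

[D-L] J. Denef and F. Loeser, \textit{Germs of arcs on singular algebraic varieties and motivic integration}, Invent. Math. \textbf{135} (1999), 201--232.

[F-P] W. Fulton and R. Pandharipande, \textit{Notes on stable maps and quantum cohomology}, Proc. Sympos. Pure Math. \textbf{62}, Part 2 (1997).

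[Ga] A. Gathmann, \textit{Absolute and relative Gromov--Witten invariants of very ample hypersurfaces}, Duke Math. J. \textbf{115} (2002).

[Gi] A. Givental, \textit{Equivariant Gromov--Witten invariants}, Internat. Math. Res. Notices (1996), no. 13.

[G-R-Z] T. Gr\"afnitz, H. Ruddat and E. Zaslow, \textit{The proper Landau--Ginzburg potential is the open mirror map}, arXiv:2204.12249.

[H] M. Hickel, \textit{Sur quelques aspects de la g\'eom\'etrie de l'espace des arcs trac\'es sur un espace analytique}, Ann. Fac. Sci. Toulouse Math. \textbf{14} (2005).

[K-M] S. Keel and J. McKernan, \textit{Rational curves on quasi-projective surfaces}, Mem. Amer. Math. Soc. \textbf{140} (1999).

[Ko] E. R. Kolchin, \textit{Differential algebra and algebraic groups}, Academic Press, 1973.

[La] R. Lazarsfeld, \textit{Positivity in algebraic geometry I}, Springer, 2004.

[Mu] M. Musta\c{t}\u{a}, \textit{Jet schemes of locally complete intersection canonical singularities}, Invent. Math. \textbf{145} (2001).

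[N] J. F. Nash Jr, \textit{Arc structure of singularities}, Duke Math. J. \textbf{81} (1995), 31--38.

[Sm] C. J. Smyth, \textit{On measures of polynomials in several variables}, Bull. Austral. Math. Soc. \textbf{23} (1981).

[V] C. Voisin, \textit{Intrinsic pseudo-volume forms and $K$-correspondences}, The Fano Conference, Univ. Torino, 2004.

[Y] F. You, \textit{The proper Landau--Ginzburg potential, intrinsic mirror symmetry and the relative mirror map}, arXiv:2209.15371.

\endgroup
\end{document}
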